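# On the Damping of a Pendulum with a Cavity Filled with a Compressible Fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast a physical pendulum comes to rest when a cavity inside it is filled with a viscous barotropic fluid. The results concern finite energy weak solutions, for every adiabatic exponent $\gamma>3/2$. At large viscosity and small Mach number, the time needed to bring the energy down to a given level is asymptotic to an explicit integral. This holds for swings of any amplitude, uniformly as the level tends to zero. The integral decreases strictly with the compressibility, which proves an effect found numerically by Galdi, Mácha, Nečasová and She. We also establish a linearization principle that needs no regularity of the solution. Near any stable equilibrium without vacuum, the optimal decay exponent of weak solutions is comparable with that of the linearized problem. At small Mach number the two are equal, whatever the viscosity.

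## 1. Introduction

A viscous fluid sealed inside a moving body drains energy from it. This has been known since Kelvin's experiments, and many passive dampers rely on it; see [3]. For such a device, the quantity of interest is the time it takes to stop.

For an incompressible filling, Chernousko [2] derived the effective equations of the body at large viscosity. Galdi and Mazzone [12] proved exponential decay to the lower position of a pendulum, using the fact that weak solutions eventually become smooth.

The compressible theory was started in [9, 10]. For the pendulum, Galdi, Mácha, Nečasová and She [11] showed that a weak solution tends to an equilibrium if only one equilibrium is accessible with the initial energy. Their computations, made at large viscosity, indicate that a more compressible fluid stops the pendulum sooner. They left open the analytic problem of how the time to rest depends on the compressibility [11, Section 5].

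The existing theory of weak solutions does not reach this problem. In a container at rest, exponential decay of Lions–Feireisl solutions was proved by Peng, Shi and Wu [18]. It was extended to large potential forces by Kang, Peng and Xiong [13] and by Song and Xiong [20]. The exponents obtained there come with no matching bound in the opposite direction, so two fluids cannot be compared. The usual passage to linear theory is not available either, since weak solutions are not known to become regular and their density may vanish or be unbounded.

We solve the problem as follows. Let $p=a\varrho^\gamma$ be the pressure, $\mu$ the shear viscosity and $\bar\varrho$ the mean density, and set $\kappa=\gamma a\bar\varrho^\gamma/\mu$. Let $a$ and $\mu$ tend to infinity, with no relation between them. Then the time that any weak solution needs to pass from the energy $E_0$ to the energy $\delta$ is
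$$
T(\delta)=(1+o(1))\,\mu\int_\delta^{E_0}\frac{dE}{\mathcal D_\kappa(E)},
$$
uniformly as $\delta\to0$ (Theorem 4.3). The function $\mathcal D_\kappa$ is explicit, and it is *strictly decreasing in $\kappa$ for every cavity* (Theorem 4.1). Its value at $\kappa=\infty$ is Chernousko's. For a spherical cavity we compute the gain due to compressibility and find that it can be arbitrarily large.

Our second result involves no limit in the parameters. Consider a weak solution that tends to a stable equilibrium without vacuum. Either its energy decays at least with an explicit exponent $\alpha_*$, or it has an exact exponent, given by an eigenvalue of the linearized problem (Theorem 5.4). This is a compressible counterpart of a theorem of Foias and Saut [8]. If $\sigma$ denotes the linear spectral gap, the best exponent valid for all weak solutions near the equilibrium satisfies
$$
\min\{2\sigma,\alpha_*\}\le\alpha_{\rm opt}\le2\sigma .
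$$
For large $a$ and *every* viscosity, $\alpha_{\rm opt}=2\sigma$ (Theorem 5.5). We also find that the benefit of compressibility has a limit: $\alpha_{\rm opt}$ tends to zero when the equilibrium is about to develop vacuum.

We do not treat equilibria with vacuum or the passage from full rotations to swings, and we do not claim that $\alpha_*$ is optimal.

Several tools are borrowed. Correcting the energy by means of the Bogovskii operator is the device of [13, 18, 20]; here we track its dependence on the parameters and isolate the compact terms. The averaging uses the two-scale compactness argument of [1, 16]. The operator that determines $\mathcal D_\kappa$ is the Cosserat operator of elasticity [15]. The spectrum of the linearized fluid equations in a fixed container was studied by Levitin [14].

Section 2 formulates the problem, and Section 3 contains the basic estimates. The damping law is proved in Section 4 and the linearization principle in Section 5.

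## 2. Formulation of the Problem

The cavity $\mathcal C\subset\mathbb R^3$ is a bounded Lipschitz domain. We use a frame attached to the body, with origin on the horizontal axis of rotation and $\mathbf e_3$ along that axis. Set
$$
x_\perp=(x_1,x_2,0),\qquad b=\mathbf e_3\times x,\qquad \mathbf g(\theta)=g(\cos\theta,-\sin\theta,0).
$$
Let $I>0$ be the moment of inertia of the body, and $\mathbf l$ the integral of $x_\perp$ with respect to its mass. The unknowns are the density $\varrho$, the relative velocity $v$, the angular velocity $\omega$ and the angle $\theta$. With $u=v+\omega b$, the equations of [11] read
$$
\begin{gathered}
\partial_t\varrho+\operatorname{div}(\varrho v)=0,\qquad v|_{\partial\mathcal C}=0,\qquad \dot\theta=\omega,\qquad \dot L=N,\\
\partial_t(\varrho u)+\operatorname{div}(\varrho v\otimes u)+\omega\varrho\,\mathbf e_3\times u+\nabla p(\varrho)=\operatorname{div}\mathbb S(v)+\varrho\,\mathbf g(\theta),
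\end{gathered}\tag{2.1}
$$
where
$$
L=I\omega+\int\varrho u\cdot b,\qquad N=\mathbf g'(\theta)\cdot\mathbf m,\qquad \mathbf m=\mathbf m[\varrho]=\mathbf l+\int\varrho x_\perp .
$$
Integrals with no domain are over $\mathcal C$. We take
$$
p=a\varrho^\gamma,\quad\gamma>\tfrac32,\qquad \mathbb S(v)=2\mu\mathbb D(v)+(\lambda-\tfrac23\mu)\operatorname{div}v\,\mathbb I,\quad \lambda=\eta\mu,\quad\eta\ge0 .
$$
The body, the cavity, $g>0$, $\gamma$, $\eta$ and the fluid mass $M=\bar\varrho|\mathcal C|>0$ are fixed. Only $a$ and $\mu$ vary.

The space $\mathbf H=W_0^{1,2}(\mathcal C)^3$ is given the scalar product
$$
(v,w)_*=\frac1\mu\int\mathbb S(v):\nabla w=\int\nabla v:\nabla w+(\eta+\tfrac13)\operatorname{div}v\operatorname{div}w .
$$
We write $\|\cdot\|_q$ for the norm of $L^q$, $\|\cdot\|_{-1}$ for that of $(W^{1,2})^*$, $\langle\cdot\rangle$ for the mean over $\mathcal C$, and $L^q_0$ for the functions of mean zero. With $P=p/(\gamma-1)$, the total energy is
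$$
\mathcal E=\tfrac12I\omega^2+\int\big(\tfrac12\varrho|u|^2+P(\varrho)\big)-\mathbf g(\theta)\cdot\mathbf m .
$$

**Definition 2.1.** A *weak solution* is a distributional solution of (2.1) on $(0,\infty)$ with the following properties.

(i) $\varrho\ge0$, $\int\varrho=M$, $v\in L^2(0,\infty;\mathbf H)$, and $\mathcal E$ is essentially bounded. The functions $L$ and $\theta$ are continuous on $[0,\infty)$, while $\varrho$ and $\varrho u$ are weakly continuous there in $L^\gamma$ and $L^{2\gamma/(\gamma+1)}$.

(ii) For $B(\varrho)=\varrho$, and for every $B\in C^1[0,\infty)$ that is constant for large arguments,
$$
\partial_tB(\varrho)+\operatorname{div}(B(\varrho)v)+(\varrho B'(\varrho)-B(\varrho))\operatorname{div}v=0\tag{2.2}
$$
holds with test functions smooth up to $\partial\mathcal C$.

(iii) There is a set $\mathscr T\ni0$ of full measure in $[0,\infty)$ such that
$$
\mathcal E(t)+\mu\int_s^t\|v\|_*^2\le\mathcal E(s)\qquad\text{for } s<t\text{ in }\mathscr T.\tag{2.3}
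$$

Pointwise statements about energies always refer to times in $\mathscr T$. A weak solution may be restarted at any such time.

**Remark 2.2.** In [11], (2.3) is required only for $s=0$. Our form corresponds to the differential inequality of [7]. For $\mathcal C$ of class $C^{2+\nu}$ and data of finite energy, weak solutions exist by [11, Theorem 4.1]. That construction follows [7], and it yields (2.3) because the energies of the approximations converge at almost every time. We use existence only in Theorems 5.4(ii) and 5.5.

We shall need the Bogovskii operator $\mathfrak B$; see [6, 17]. It maps $L_0^q$ boundedly into $W_0^{1,q}$ for $1<q<\infty$, and $\operatorname{div}\mathfrak B\zeta=\zeta$. It also satisfies $\|\mathfrak B\operatorname{div}F\|_q\le C\|F\|_q$ when $F$ has zero normal trace. We denote by $\beta$ its norm from $L^2_0$ to $\mathbf H$.

## 3. Steady states and global estimates

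### 3.1 Steady states without vacuum

Let $\varrho_\theta$ be determined by
$$
P'(\varrho_\theta)=\mathbf g(\theta)\cdot x+\text{const},\qquad\int\varrho_\theta=M,\qquad\min_{\overline{\mathcal C}}\varrho_\theta>0 .
$$
It exists for $\theta$ in an open set and depends smoothly on $\theta$. Put $\Phi(\theta)=\int P(\varrho_\theta)-\mathbf g(\theta)\cdot\mathbf m[\varrho_\theta]$, so that $\Phi'=-\mathbf g'\cdot\mathbf m[\varrho_\theta]$.

We call $(\varrho_s,\theta_s)$, with $\varrho_s=\varrho_{\theta_s}$, a *stable equilibrium without vacuum* if $\Phi'(\theta_s)=0$ and $\Phi''(\theta_s)>0$. The subscript $s$ denotes values at this state. Then $\mathbf m_s$ is parallel to $\mathbf g_s$. We set
$$
d=\mathbf g_s\cdot\mathbf m_s,\qquad\phi=\theta-\theta_s,\qquad H=\mathcal E-\Phi(\theta_s).
$$

Suppose that $\mathbf m_0:=\mathbf m[\bar\varrho]\neq0$. Choose $\mathbf e_1$ along $\mathbf m_0$ and put $d_0=g|\mathbf m_0|$. For large $a$, $\varrho_\theta=\bar\varrho+O(1/a)$ together with its first derivatives. Hence $\Phi'=d_0\sin\theta+O(1/a)$ and $\Phi''=d_0\cos\theta+O(1/a)$. There is thus exactly one stable equilibrium, the *lower* one. It has $\theta_s=O(1/a)$ and $d=d_0+O(1/a)$.

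We work in two settings.

**(I)** $\mathbf m_0\ne0$, the equilibrium is the lower one, $H(0)\le\bar H$, and $a$ is large depending on $\bar H$. Constants $c,C>0$ are independent of $a$ and $\mu$.

**(II)** $a$, $\mu$ and a stable equilibrium without vacuum are fixed, and $H(0)+|\phi(0)|$ is small. Constants may depend on $a$, $\mu$ and the equilibrium.

### 3.2 Splitting of the energy

Let $h(\varrho|\varrho_1)=P(\varrho)-P(\varrho_1)-P'(\varrho_1)(\varrho-\varrho_1)$. For $\varrho_1$ in a compact subset of $(0,\infty)$, we have, up to constant factors,
$$
h(\varrho|\varrho_1)\simeq a|\varrho-\varrho_1|^2(1+|\varrho-\varrho_1|)^{\gamma-2}.\tag{3.1}
$$
We write $h=h(\varrho|\varrho_s)$ and define
$$
J=I+\int\varrho|b|^2,\qquad \Omega=\frac LJ,\qquad \xi=\Omega-\omega=\frac1J\int\varrho v\cdot b,\qquad w=v-\xi b,
$$
$$
K=\tfrac12I\xi^2+\tfrac12\int\varrho|w|^2,\qquad Y=\int h .
$$
The kinetic energy equals $\frac12J\Omega^2+K$, and $K\simeq\int\varrho|v|^2$. Therefore $H=E+K+Y$, where
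$$
E=\tfrac12J\Omega^2-(\mathbf g-\mathbf g_s)\cdot\mathbf m=\tfrac12J\Omega^2+d(1-\cos\phi)-(\mathbf g-\mathbf g_s)\cdot(\mathbf m-\mathbf m_s).\tag{3.2}
$$
We regard $E$ as the energy of the pendulum and $K+Y$ as that of the fluid.

By (2.2), $\dot{\mathbf m}=\int\varrho v_\perp$ and $\dot J=2\int\varrho v\cdot x_\perp$. So $\Omega$ and $E$ are Lipschitz, and $\dot\Omega=(N-\Omega\dot J)/J$. Substituting $u=w+\Omega b$ in (2.1) gives
$$
\partial_t(\varrho w)+\operatorname{div}(\varrho v\otimes w)+\nabla(p-p_s)=\operatorname{div}\mathbb S(v)+(\varrho-\varrho_s)\mathbf g_s+\varrho f+\varrho R,\tag{3.3}
$$
$$
f=\mathbf g-\mathbf g_s+\Omega^2x_\perp-\frac NJ\,b,\qquad R=\frac{\Omega\dot J}{J}\,b-\xi\Omega x_\perp-\mathbf e_3\times(\Omega v+\omega w).
$$
Differentiating (3.2), we obtain the exact identity
$$
\dot E=\xi N-\tfrac12\Omega^2\dot J-(\mathbf g-\mathbf g_s)\cdot\dot{\mathbf m}=-\int\varrho v\cdot f .\tag{3.4}
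$$

**Lemma 3.1.** *In both settings, $Y\le a$ and $H\simeq\Omega^2+|\mathbf g-\mathbf g_s|^2+K+Y$ at all times. In (II) we also have $\phi^2\le CH$.*

*Proof.* In (I), (3.2) gives $Y\le\bar H+C\le a$. By (3.1), $|\mathbf m-\mathbf m_s|\le C(Y/a)^{1/2}$. Since $|\mathbf g-\mathbf g_s|^2=2g^2(1-\cos\phi)$, the last term of (3.2) is absorbed for large $a$.

In (II), for $|\phi|$ below a small $\phi_0$,
$$
H=\tfrac12J\Omega^2+K+\int h(\varrho|\varrho_\theta)+\Phi(\theta)-\Phi(\theta_s).
$$
By (3.1), $\int h(\varrho|\varrho_\theta)+\phi^2\simeq Y+\phi^2$. The claims thus hold while $|\phi|\le\phi_0$. As $\phi$ is continuous and $H$ is small and nonincreasing, $|\phi|$ never reaches $\phi_0$. ∎

Introduce the weaker quantity
$$
\mathcal W^2=\Omega^2+|\mathbf g-\mathbf g_s|^2+K+\|\varrho-\varrho_s\|_{-1}^2 .
$$
Lemma 3.1, (3.1) and the Hölder and Sobolev inequalities give
$$
\begin{gathered}
\|\varrho\|_\gamma\le C,\qquad\|\varrho-\varrho_s\|_{3/2}\le C(Y/a)^{1/2},\qquad\|f\|_\infty\le C\mathcal W\le C\sqrt H,\\
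\|\varrho w\|_{\frac{2\gamma}{\gamma+1}}+\|\varrho R\|_{6/5}+|\xi|+|\dot J|\le C\sqrt K\le C\|v\|_* .
\end{gathered}\tag{3.5}
$$

### 3.3 Estimate of the pressure

**Lemma 3.2.** *In both settings there is a function $\Lambda(t)$ with $|\Lambda|\le C\sqrt{aKY}$ such that, in the sense of distributions,*
$$
(\min p_s)\,Y\le2\dot\Lambda+\big(\beta\mu\|v\|_*+C\mathcal W+CY\big)^2+Ca\sqrt K\,\|v\|_* .\tag{3.6}
$$

*Proof.* Choose a nondecreasing $B\le p$, admissible in (2.2), with $B=p$ where $p\le3\max p_s$ and with $B+\varrho B'\le Ca$. Put $\zeta=B(\varrho)-p_s$ and $Z=\int(p-p_s)\zeta$. We claim that
$$
\max\{\zeta^2,\ p_sh\}\le(p-p_s)\zeta\le Cah .\tag{3.7}
$$
Only the bound on $p_sh$ needs comment. Let $q=\varrho/\varrho_s$. Since $|q-t|\le t|q-1|$ for $t$ between $1$ and $q$,
$$
h=\gamma p_s\int_1^q(q-t)t^{\gamma-2}dt\le p_s(q-1)(q^\gamma-1)\le(p-p_s)^2/p_s .
$$
This settles the region where $p\le3\max p_s$. Elsewhere $\zeta\ge2p_s$ and $h\le(p-p_s)/(\gamma-1)\le2(p-p_s)$.

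Let $\Psi=\mathfrak B(\zeta-\langle\zeta\rangle)$. By (3.7) and (2.2),
$$
\|\Psi\|_*\le\beta Z^{1/2},\qquad\|\nabla\Psi\|_q\le C_qa\quad(q<\infty),\qquad\|\partial_t\Psi\|_6\le Ca\|v\|_* .
$$
These bounds and $\operatorname{div}\Psi\in L^\infty$ make $\Psi$ an admissible test field in (3.3). Indeed, after mollification in time, the equation shows that $\nabla p\in W^{-1,q}$, and hence $p\in L^q$, for some $q>1$. One may then test with $\Psi$ and remove the mollification, as in [17, Section 7.9.5]. With $\Lambda=\int\varrho w\cdot\Psi$ we get
$$
\begin{aligned}
Z={}&\dot\Lambda+\mu(v,\Psi)_*-\int\varrho w\cdot(\partial_t\Psi+v\cdot\nabla\Psi)\\
&-\int\big[(\varrho-\varrho_s)\mathbf g_s+\varrho f+\varrho R\big]\cdot\Psi+\langle\zeta\rangle\int(p-p_s).
\end{aligned}
$$
The third term is at most $Ca\sqrt K\|v\|_*$, because $\frac{\gamma+1}{2\gamma}+\frac16<1$. The fourth is at most $C\mathcal WZ^{1/2}$. For the last we use
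$$
p-p_s=p'(\varrho_s)(\varrho-\varrho_s)+(\gamma-1)h\tag{3.8}
$$
and the fact that $p'(\varrho_s)=(\gamma-1)P'(\varrho_s)$ is affine in $x$. This bounds it by $C(\mathcal W+Y)Z^{1/2}$. Young's inequality and (3.7) now give (3.6). Finally, $|\Lambda|\le C\sqrt{KZ}\le C\sqrt{aKY}$. ∎

## 4. The damping law

Throughout this section we are in setting (I), and $\kappa=\bar\varrho\,p'(\bar\varrho)/\mu=\gamma a\bar\varrho^\gamma/\mu$.

### 4.1 The dissipation function

Let $J_0=I+\bar\varrho\int|b|^2$ and $\nu_0^2=d_0/J_0$. If the fluid were frozen, the angle would satisfy
$$
\ddot\vartheta+\nu_0^2\sin\vartheta=0,\qquad \tfrac12J_0\dot\vartheta^2+d_0(1-\cos\vartheta)=E .\tag{4.1}
$$
The pendulum swings if $0<E<2d_0$ and rotates if $E>2d_0$. In both cases the force
$$
f_E(t,x)=\mathbf g(\vartheta)-\mathbf g(0)+\dot\vartheta^2x_\perp-\ddot\vartheta\,b=\sum_{k\in\mathbb Z}f_{E,k}(x)\,\mathrm e^{ik\nu_Et}
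$$
is periodic, with $\nu_E$ the frequency of the motion.

Define $\mathsf U:L^2\to\mathbf H$ and $\mathsf A:\mathbf H\to\mathbf H$ by
$$
(\mathsf Uf,\Psi)_*=\bar\varrho\int f\cdot\Psi,\qquad(\mathsf Av,\Psi)_*=\int\operatorname{div}v\operatorname{div}\Psi\qquad(\Psi\in\mathbf H).
$$
The operator $\mathsf A$ is bounded, self-adjoint and nonnegative. Its kernel consists of the solenoidal fields. Let $\Pi_0$ be the orthogonal projection onto that kernel. Then $\Pi_0\mathsf Uf=0$ exactly when $f$ is a gradient.

Put $\mathsf M(s)=(1+s^2\mathsf A^2)^{-1}$ for $0\le s<\infty$, and $\mathsf M(\infty)=\Pi_0$. For $\kappa\in[0,\infty]$ we define
$$
\mathcal D_\kappa(E)=\sum_{k\ne0}\Big(\mathsf M\Big(\frac{\kappa}{|k|\nu_E}\Big)\mathsf Uf_{E,k},\ \mathsf Uf_{E,k}\Big)_*,\qquad\Gamma_\kappa(E)=\frac{\mathcal D_\kappa(E)}E .\tag{4.2}
$$
Shifting or reversing the time in (4.1) does not change this sum. We also set $\mathcal D_\kappa(0)=0$.

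Let $x_*=(J_0/|\mathbf m_0|)\mathbf e_1$ be the centre of oscillation, and $F=\mathbf e_3\times(x-x_*)$. Let $x_{\mathcal C}=\int\psi_0x_\perp/\int\psi_0$, where $\psi_0\in W^{1,2}_0$ solves $-\Delta\psi_0=1$.

**Theorem 4.1.** *The function $\Gamma_\kappa(E)$ extends to a positive continuous function of $\kappa\in[0,\infty]$ and $E\in[0,\infty)\setminus\{2d_0\}$, with*
$$
\Gamma_\kappa(0)=\frac{\nu_0^2}{J_0}\big(\mathsf M(\kappa/\nu_0)\mathsf UF,\mathsf UF\big)_* .\tag{4.3}
$$
*For every $E>0$, $E\ne2d_0$, it is strictly decreasing in $\kappa$. For $E=0$ it is nonincreasing, and it is strictly decreasing if $x_*\ne x_{\mathcal C}$.*

*Proof.* Choose $\vartheta(0)=0<\dot\vartheta(0)$. Then $\nu_E$ and $E^{-1/2}f_E(\cdot/\nu_E)$ depend continuously on $E$, the latter in $L^2((0,2\pi)\times\mathcal C)$. The linear part of $f_E$ is $\nu_0^2\vartheta F$. So as $E\to0$ they tend to $\nu_0$ and $(2/d_0)^{1/2}\nu_0^2F\sin t$. The family $\mathsf M(s)$ is strongly continuous on $[0,\infty]$, with norm at most $1$. Continuity and (4.3) follow from Parseval's identity.

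By the spectral theorem, $(\mathsf M(s)U,U)_*$ is nonincreasing in $s$, and strictly decreasing unless $U$ is solenoidal. All terms of $f_E$ except $-\ddot\vartheta b$ are gradients. Hence
$$
\mathcal D_\kappa(E)\ge\mathcal D_\infty(E)=\overline{\ddot\vartheta^{\,2}}\;\|\Pi_0\mathsf Ub\|_*^2>0,
$$
where the bar is the time average. Likewise $\Gamma_\kappa(0)\ge\nu_0^2J_0^{-1}\|\Pi_0\mathsf Ub\|_*^2>0$.

If $U=\mathsf Uf$ is solenoidal, then $-\Delta U=\bar\varrho f$, and so $\operatorname{div}f=0$. But $\operatorname{div}f_E=2\dot\vartheta^2$ is not constant in time. Thus some $\mathsf Uf_{E,k}$ with $k\neq0$ is not solenoidal.

Finally, suppose that $U=\mathsf UF$ is solenoidal. Then $0=\int U=\bar\varrho\int\psi_0F$, which means $x_*=x_{\mathcal C}$. ∎

The expression for $\mathcal D_\infty$ is Chernousko's formula for an incompressible fluid [2].

### 4.2 Averaging

**Lemma 4.2.** *Let $a_n,\mu_n\to\infty$ and $\kappa_n\to\kappa\in[0,\infty]$. Consider weak solutions with $0<H_n(0)\le\bar H$, in one of two cases:*

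*(A) $\epsilon_n=1$;*

*(B) $\epsilon_n^2=H_n(0)\to0$.*

*Along a subsequence, $y_n(\tau)=\epsilon_n^{-2}E_n(\mu_n\tau)$ converges locally uniformly on $[0,\infty)$ to a nonincreasing function $y\ge0$. Moreover $\epsilon_n^{-2}H_n(\mu_n\tau)\to y(\tau)$ locally uniformly on $(0,\infty)$. In case (A), $y'=-\mathcal D_\kappa(y)$ wherever $y\ne2d_0$. In case (B), $y'=-\Gamma_\kappa(0)y$.*

*Proof.* We often omit the index $n$. Functions of $t$ are also viewed as functions of $\tau=t/\mu$, and a dot always means $d/dt$. Put $V_n=\mu v/\epsilon_n$.

*Step 1: the fluid carries little energy.* By (3.5) and (3.6),
$$
caY\le2\dot\Lambda+C(\mu^2+a)\|v\|_*^2+CH,\qquad|\Lambda|\le C\sqrt a\,H .
$$
Integrate over $0<t<\mu\tau_1$ and use (2.3) and $K\le C\|v\|_*^2$. For each $\tau_1$ we find
$$
\int_0^{\tau_1}\|V_n\|_*^2\,d\tau\le C,\qquad\int_0^{\tau_1}\frac{K+Y}{\epsilon_n^2}\,d\tau\le C(\tau_1)\Big(\frac1a+\frac1{\mu^2}\Big).\tag{4.4}
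$$
By (3.4), $|y_n'|\le C\|V_n\|_*$. Hence a subsequence of $y_n$ converges locally uniformly to some $y$. By (4.4), $\epsilon_n^{-2}H\to y$ in $L^1_{\rm loc}$. Since $H$ is monotone and $y$ is continuous, this convergence is locally uniform on $(0,\infty)$. It also follows that $y$ is nonnegative and nonincreasing.

*Step 2: the fast oscillation.* Let $z_n=(\phi,\Omega)/\epsilon_n$. In case (A) we take $\phi$ modulo $2\pi$ and set
$$
\mathcal X=(z_2,-\nu_0^2\sin z_1),\qquad\mathsf E=\tfrac12J_0z_2^2+d_0(1-\cos z_1),
$$
$$
\mathsf f=\mathbf g(z_1)-\mathbf g(0)+z_2^2x_\perp+\nu_0^2\sin z_1\,b .
$$
In case (B), subtracting a multiple of $2\pi$, we have $|\phi|\le C\epsilon_n$. We then replace these functions by their leading parts $(z_2,-\nu_0^2z_1)$, $\frac12J_0z_2^2+\frac12d_0z_1^2$ and $\nu_0^2z_1F$.

In both cases $z_n$ stays in a compact set. Since $N=-d\sin\phi+\mathbf g'\cdot(\mathbf m-\mathbf m_s)$, (3.2) and (3.5) give, uniformly in time,
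$$
y_n=\mathsf E(z_n)+o(1),\qquad \frac f{\epsilon_n}=\mathsf f(z_n)+o(1),\qquad\dot z_n=\mathcal X(z_n)+o(1)+O\Big(\frac{\sqrt K}{\epsilon_n}\Big).\tag{4.5}
$$

Fix a compact interval $\mathcal I$, on which $y\ne2d_0$ in case (A). Let $\chi(\tau,z)$ be smooth and vanish near the ends of $\mathcal I$. Write $\chi_n=\chi(\tau,z_n)$ and $\mathcal X\chi=\mathcal X\cdot\nabla_z\chi$. By (4.4) and (4.5), $\dot\chi_n$ is bounded, and
$$
\dot\chi_n-(\mathcal X\chi)_n\to0\quad\text{in }L^2(\mathcal I).\tag{4.6}
$$

Along a subsequence, the images of $d\tau$ under $\tau\mapsto(\tau,z_n)$ converge to a measure $m=d\tau\otimes m_\tau$, where each $m_\tau$ is a probability measure. By (4.6), $\int\mathcal X\chi\,dm=0$. So for almost every $\tau$, $m_\tau$ is invariant under the flow of $\mathcal X$. By (4.5), it is carried by $\{\mathsf E=y(\tau)\}$.

This level set is a point or a single periodic orbit, except in the rotating regime, where it consists of two orbits. In that regime $\Omega$ cannot change sign on $\mathcal I$, and passing to a subsequence selects one of them. Thus $m_\tau$ is the time average over one orbit.

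For a continuous $\mathbf H$-valued function $\Xi(\tau,z)$, (4.4) gives
$$
\limsup\Big|\int_{\mathcal I}(V_n,\Xi(\tau,z_n))_*\,d\tau\Big|\le C\|\Xi\|_{L^2(m;\mathbf H)} .
$$
By a diagonal argument and the Riesz theorem, there is $V\in L^2(m;\mathbf H)$ such that these integrals converge to $\int(V,\Xi)_*\,dm$ for every $\Xi$. We put $U(z)=\mathsf U\mathsf f(z)$.

*Step 3: the response of the fluid.* Fix $\Psi\in C_c^\infty(\mathcal C)^3$ and let
$$
q_n=\epsilon_n^{-1}p'(\bar\varrho)\int(\varrho-\varrho_s)\operatorname{div}\Psi .
$$
Test (3.3) with $\Psi$. Using (3.5), (3.8), (4.5) and $|p'(\varrho_s)-p'(\bar\varrho)|\le C$, we obtain
$$
(V_n-U(z_n),\Psi)_*=q_n-\frac d{dt}\Big(\frac1{\epsilon_n}\int\varrho w\cdot\Psi\Big)+o(1)+O\Big(\frac{\sqrt{K+Y}}{\epsilon_n}\Big).
$$
Multiply by $\chi_n$ and integrate. After an integration by parts, (4.4) removes the time derivative and the last term. Therefore
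$$
\int\chi\,(V-U,\Psi)_*\,dm=\lim\int_{\mathcal I}\chi_nq_n\,d\tau .\tag{4.7}
$$
Solenoidal test fields are dense in $\ker\mathsf A$, so $\Pi_0V=\Pi_0U$.

For $\psi\in C_c^\infty(\mathcal C)$, the continuity equation reads
$$
\int\varrho V_n\cdot\nabla\psi=\frac d{dt}\Big(\frac\mu{\epsilon_n}\int(\varrho-\varrho_s)\psi\Big)=\frac d{d\tau}\Big(\frac1{\epsilon_n}\int(\varrho-\varrho_s)\psi\Big).\tag{4.8}
$$
The last bracket is $O(a^{-1/2})$, and $\varrho\to\bar\varrho$ in $L^{3/2}$ uniformly in time. Testing with a function of $\tau$ alone shows that $V_0=\int V\,dm_\tau$ is solenoidal. The mean of $\mathsf f$ over an orbit is a gradient. Hence $V_0=\Pi_0V_0=\Pi_0\int U\,dm_\tau=0$.

Suppose that $\kappa=\infty$. By (3.5) and (4.4), the first bracket in (4.8) has squared $L^2(\mathcal I)$ norm at most $C(\mu^2/a^2+1/a)$, which tends to zero. Testing (4.8) with $\chi_n$ gives $\operatorname{div}V=0$. Thus $V=\Pi_0U$.

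Suppose that $\kappa<\infty$. Then $\|q_n\|_{L^2(\mathcal I)}^2\le C(1+a/\mu^2)\le C$. By (4.8) with $\psi=\operatorname{div}\Psi$,
$$
\dot q_n=-\kappa_n(\mathsf AV_n,\Psi)_*+o(1)\|V_n\|_* .
$$
Apply (4.7) to $\mathcal X\chi$, use (4.6), and integrate by parts. This yields
$$
\int\mathcal X\chi\,(V-U,\Psi)_*\,dm=\kappa\int\chi\,(\mathsf AV,\Psi)_*\,dm .
$$
For almost every $\tau$, this says that $\frac d{dt}(V-U)=-\kappa\mathsf AV$ along the orbit. If $\nu$ is the frequency of the orbit, the Fourier coefficients satisfy
$$
V_k=ik\nu\,(ik\nu+\kappa\mathsf A)^{-1}U_k\qquad(k\ne0).
$$

*Step 4: conclusion.* By (3.4) and (4.5), $y_n'=-(V_n,U(z_n))_*+o(1)\|V_n\|_*$. Hence $y'=-\int(V,U)_*\,dm_\tau$. This vanishes if $y(\tau)=0$. Otherwise Step 3 gives, for every $\kappa\in[0,\infty]$,
$$
-y'=\sum_{k\ne0}\operatorname{Re}(V_k,U_k)_*=\sum_{k\ne0}\Big(\mathsf M\Big(\frac\kappa{|k|\nu}\Big)U_k,U_k\Big)_* .
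$$
The right side is $\mathcal D_\kappa(y)$ in case (A) and $\Gamma_\kappa(0)y$ in case (B). ∎

### 4.3 The time to rest

For a weak solution, and for a given $E_0>0$, define
$$
T(\delta)=\inf\{t\in\mathscr T:H(t)\le\delta\},\qquad\Theta_\kappa(\delta)=\int_\delta^{E_0}\frac{dE}{\mathcal D_\kappa(E)} .
$$

**Theorem 4.3.** *Assume $\mathbf m_0\neq0$, and let $\bar H,E_0,\varepsilon>0$. There is $n$ with the following property. If $a,\mu\ge n$, then every weak solution with $H(0)\le\bar H$ and $|E(0)-E_0|\le1/n$ satisfies*
$$
\left|\frac{T(\delta)}{\mu\,\Theta_\kappa(\delta)}-1\right|\le\varepsilon\tag{4.9}
$$
*for all $\delta\in(0,E_0-\varepsilon]$ such that $2d_0\notin[\delta-\varepsilon,E_0]$.*

If $E_0<2d_0$, the last condition always holds. The hypotheses on the data are met for large $a$ when $\varrho(0)=\bar\varrho$ and $u(0)\in L^2$, $\omega(0)$, $\theta(0)$ are fixed. In that case
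$$
E_0=\frac{L(0)^2}{2J_0}+d_0(1-\cos\theta(0)).\tag{4.10}
$$

*Proof.* If $E_0>2d_0$, only a compact range of $\delta$ above $2d_0$ occurs. Then (4.9) follows by contradiction from Lemma 4.2(A) and the continuity in Theorem 4.1.

Let $E_0<E_1<2d_0$ and $A=\max\{2,2\bar H/E_0\}$. Fix a small $\varepsilon'>0$. We claim that, for $a$ and $\mu$ large, the conditions
$$
0<H(s)\le AE(s),\qquad E(s)\le E_1,\qquad\varepsilon'\mu\le t-s\le2\mu
$$
imply
$$
\Big|\Theta_\kappa(E(t))-\Theta_\kappa(E(s))-\frac{t-s}\mu\Big|\le\varepsilon',\qquad0<E(t)\le H(t)\le(1+\varepsilon')E(t).\tag{4.11}
$$
If not, take a sequence of counterexamples with $a_n,\mu_n\to\infty$ and restart them at $s_n$. We may assume that $\kappa_n$, $H_n(s_n)$ and $(t_n-s_n)/\mu_n$ converge. Apply case (B) of Lemma 4.2 if $H_n(s_n)\to0$, and case (A) otherwise. In both cases $y(0)>0$, so $y$ stays positive. Moreover,
$$
\Theta_{\kappa_n}(E_n(t_n))-\Theta_{\kappa_n}(E_n(s_n))=\int_{y_n(\tau_n)}^{y_n(0)}\frac{dy}{y\,\Gamma_{\kappa_n}(\epsilon_n^2y)},\qquad\tau_n=\frac{t_n-s_n}{\mu_n}.
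$$
By the equation for $y$ and the continuity of $\Gamma$, this tends to $\lim\tau_n$. Also $H_n(t_n)/E_n(t_n)\to1$. This contradiction proves the claim.

If $t-s\ge\mu$, then (4.11) reproduces the conditions on $H$ and $E$ at time $t$. We can therefore iterate with steps of length between $\mu$ and $2\mu$. On compact subsets of $[0,2d_0)$, $\Gamma_\kappa$ is bounded above and below uniformly in $\kappa$. For $n$ large we obtain
$$
\big|\Theta_\kappa(H(t))-t/\mu\big|\le C\varepsilon'(1+t/\mu)\qquad\text{for all }t\ge\varepsilon'\mu .
$$
Since $H$ is monotone and $\Theta_\kappa(\delta)\ge c\varepsilon$, (4.9) follows for $\varepsilon'$ small. ∎

### 4.4 Some consequences

We can now compare two fluids that differ only in the constant $a$.

**Theorem 4.4.** *Assume $\mathbf m_0\ne0$. Fix initial data with $\varrho(0)=\bar\varrho$, let $E_0$ be given by (4.10), and suppose $0<\delta_1<E_0<2d_0$. Let $0<\kappa_1<\kappa_2<\infty$. There are $q<1$ and $n$ with the following property. Suppose that $\mu,a_1,a_2\ge n$ and*
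$$
\gamma a_1\bar\varrho^\gamma\le\kappa_1\mu,\qquad\gamma a_2\bar\varrho^\gamma\ge\kappa_2\mu .
$$
*Then any two weak solutions with these data and with the constants $a_1$, $a_2$ satisfy*
$$
T_1(\delta_1)\le q\,T_2(\delta_1).
$$
*If $x_*\ne x_{\mathcal C}$, then $q$ and $n$ can be chosen so that $T_1(\delta)\le qT_2(\delta)$ for all $\delta\in(0,\delta_1]$.*

*Proof.* By Theorem 4.1, $\Gamma_{\kappa_2}/\Gamma_{\kappa_1}$ has a maximum below $1$ on $[\delta_1,E_0]$. If $x_*\ne x_{\mathcal C}$, the same is true on $[0,E_0]$. Now use the monotonicity in $\kappa$ and Theorem 4.3. ∎

**The spherical cavity.** Let $\mathcal C$ be the ball of radius $R_0$ about $x_0$. Put $\tilde x=x-x_0$ and $\ell=|x_*-(x_0)_\perp|$. Then $F=\mathbf e_3\times\tilde x+\mathbf c$, where $\mathbf c$ is constant and $|\mathbf c|=\ell$. With $c_\eta=3/(10+3\eta)$, direct differentiation gives
$$
\mathsf U(\mathbf e_3\times\tilde x)=\frac{\bar\varrho}{10}(R_0^2-|\tilde x|^2)\,\mathbf e_3\times\tilde x,\qquad\mathsf U\mathbf c=\frac{\bar\varrho c_\eta}2(R_0^2-|\tilde x|^2)\,\mathbf c .
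$$
These are eigenvectors of $\mathsf A$, with eigenvalues $0$ and $c_\eta$. Formula (4.3) becomes
$$
\Gamma_\kappa(0)=\frac{8\pi\bar\varrho^2R_0^7\nu_0^2}{525\,J_0}\left[1+\frac{35c_\eta}2\,\frac{\ell^2}{R_0^2}\,\frac{\nu_0^2}{\nu_0^2+c_\eta^2\kappa^2}\right].\tag{4.12}
$$
The bracket is the gain over an incompressible fluid. It is as large as we please for a small cavity far from the centre of oscillation.

As in [11], let the cavity be centred at the centre of mass, at distance $L_0$ from the axis. Let $\mathcal M$ be the total mass and $k$ the radius of gyration about that point. Then
$$
J_0=\mathcal M(L_0^2+k^2),\qquad\nu_0^2=\frac{gL_0}{L_0^2+k^2},\qquad\ell=\frac{k^2}{L_0}.
$$
The damping (4.12) increases when $a$ decreases, when $\mathcal M$ decreases at fixed $k$, and when $L_0$ decreases towards $k$. These are the three trends seen in the two-dimensional computations of [11, Section 5.2.1].

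## 5. Large-time behavior

We now fix $a$, $\mu$ and a stable equilibrium without vacuum, and work in setting (II). Define
$$
\alpha_*=\frac{\min p_s}{\beta^2\mu}.
$$

### 5.1 Decay up to compact terms

**Lemma 5.1.** *Let $0<\alpha<\alpha_*$. If $H(0)$ is small enough, depending on $\alpha$, then for all $T$*
$$
H(T)\le C_\alpha\mathrm e^{-\alpha T}H(0)+C_\alpha\int_0^T\mathrm e^{-\alpha(T-s)}\mathcal W(s)^2\,ds .\tag{5.1}
$$

*Proof.* Take $\alpha<\alpha_1<\alpha_2<\alpha_*$. By (3.6) and Young's inequality, there is $c>0$ such that
$$
\alpha_2Y\le c\dot\Lambda+\mu\|v\|_*^2+C(\mathcal W^2+Y^2).
$$
Now $Y$ is small and $H\le Y+C\mathcal W^2$. Together with (2.3), this gives
$$
\frac d{dt}(H-c\Lambda)+\alpha_1H\le C\mathcal W^2 .
$$
For every $\varepsilon>0$ we have $|\Lambda|\le\varepsilon H+C_\varepsilon K$. So $\alpha_1H$ may be replaced by $\alpha(H-c\Lambda)$, at the cost of a larger $C$. Integrating, we find for almost every $t$
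$$
H(t)\le C\mathrm e^{-\alpha t}H(0)+CK(t)+C\int_0^t\mathrm e^{-\alpha(t-s)}\mathcal W^2\,ds .
$$
If $T\ge1$, average over $t\in(T-1,T)$, using $H(T)\le H(t)$ and $K\le\mathcal W^2$. For $T<1$ the claim is trivial. ∎

### 5.2 The linearized problem

The linearization of (2.1) is
$$
\begin{gathered}
\partial_tr+\operatorname{div}(\varrho_sv)=0,\qquad v|_{\partial\mathcal C}=0,\qquad\dot\phi=\omega,\\
\varrho_s\partial_t(v+\omega b)+\nabla(p'(\varrho_s)r)=\operatorname{div}\mathbb S(v)+r\mathbf g_s+\varrho_s\phi\,\mathbf g_s',\\
\frac d{dt}\Big(I\omega+\int\varrho_s(v+\omega b)\cdot b\Big)=-d\,\phi+\mathbf g_s'\cdot\int rx .
\end{gathered}\tag{5.2}
$$
Its kinetic and potential energies are $\frac12\mathfrak k(v,\omega)$ and $\frac12\mathfrak p(r,\phi)$, where
$$
\mathfrak k(v,\omega)=I\omega^2+\int\varrho_s|v+\omega b|^2,\qquad\mathfrak p(r,\phi)=\int P''(\varrho_s)r^2+d\,\phi^2-2\phi\,\mathbf g_s'\cdot\int rx .
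$$
Completing the square, with $r_1=\partial_\theta\varrho_\theta|_{\theta_s}$, we get
$$
\mathfrak p=\int P''(\varrho_s)(r-\phi r_1)^2+\Phi''(\theta_s)\phi^2 .
$$
Thus $\|\mathsf x\|^2=\frac12(\mathfrak k+\mathfrak p)$ is a Hilbert norm on the space $X=L_0^2\times(L^2)^3\times\mathbb R^2$ of states $\mathsf x=(r,v,\omega,\phi)$.

The weak form of (5.2) is $\frac d{dt}(\mathsf x,\mathsf y)_X+\mathfrak a(\mathsf x,\mathsf y)=0$. Here $\mathfrak a$ is a bounded bilinear form on $X_1=L_0^2\times\mathbf H\times\mathbb R^2$, and $\mathfrak a(\mathsf x,\mathsf x)=\frac\mu2\|v\|_*^2$. By J.-L. Lions' theorem, solutions in $L^2_{\rm loc}([0,\infty);X_1)$ exist and are unique. They define an analytic contraction semigroup $S(t)=\mathrm e^{t\mathcal L}$. We put
$$
\sigma=-\sup\{\operatorname{Re}z:z\in\operatorname{spec}\mathcal L\}.
$$

Let $s>0$. A state of the form $(-\operatorname{div}(\varrho_sy),-sy,-s\phi,\phi)\neq0$ is an eigenvector with eigenvalue $-s$ exactly when $(y,\phi)\in\mathbf H\times\mathbb R$ is a critical point of
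$$
\mathfrak q_s(y,\phi)=s^2\mathfrak k(y,\phi)-s\mu\|y\|_*^2+\mathfrak p(-\operatorname{div}(\varrho_sy),\phi).\tag{5.3}
$$

**Lemma 5.2.** *(i) Let $\alpha<\alpha_*$. The spectrum of $\mathcal L$ in $\{2\operatorname{Re}z\ge-\alpha\}$ consists of finitely many eigenvalues. Their spectral projection $\Pi$ has finite rank, and $\|S(t)(1-\Pi)\|^2\le C\mathrm e^{-\alpha t}$.*

*(ii) $0<\sigma\le\gamma\min p_s/(\frac43\mu+\lambda)$.*

*Proof.* (i) The proofs of Lemmas 3.2 and 5.1 apply to (5.2), with $\zeta=p'(\varrho_s)r$ and $Y=\frac12\int P''(\varrho_s)r^2$. The nonlinear terms are absent, and $Z=\|\zeta\|_2^2\ge2\gamma(\min p_s)Y$. So (5.1) holds with $H=\|\mathsf x\|^2$ and $\mathcal W^2=\omega^2+\phi^2+\|v\|_2^2+\|r\|_{-1}^2$.

By the Aubin–Lions lemma, the integral in (5.1) is the square of a compact seminorm of $\mathsf x(0)$. It is therefore arbitrarily small on the unit ball of a suitable subspace of finite codimension. Hence the essential norm of $S(T)$ is at most $C_\alpha\mathrm e^{-\alpha T/2}$, for every $\alpha<\alpha_*$. The essential growth bound of $S$ is thus at most $-\alpha_*/2$. Statement (i) is the standard spectral decomposition to the right of that bound [5, Corollary IV.2.11 and Theorem V.3.1].

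(ii) Let $z$ be an eigenvalue with $\operatorname{Re}z=0$. The energy identity gives $v=0$. If $z\ne0$, then $r=0$, and the curl of $z\omega b=\phi\mathbf g_s'$ gives $\omega=0$. Hence also $\phi=0$. If $z=0$, then $\omega=0$, and (5.2) says that $(r,\phi)$ is a critical point of $\mathfrak p$. Hence it vanishes. So no such eigenvalue exists, and $\sigma>0$ by (i).

Next take $x_0\in\mathcal C$ and $s=\gamma p_s(x_0)/(\frac43\mu+\lambda)$. Fix $0\neq\psi\in C_c^\infty(\mathbb R^3)$ and let $y_k=k^{-1/2}\nabla[\psi(k(x-x_0))]$. For large $k$, $y_k\in\mathbf H$ and $\|y_k\|_*$ is constant, while $\|y_k\|_2+\|\nabla y_k\|_{6/5}\to0$. The bilinear form of $\mathfrak q_s$, evaluated at $(y_k,0)$ and $(y,\phi)$, equals
$$
\int\big[\gamma p_s-s(\tfrac43\mu+\lambda)\big]\operatorname{div}y_k\operatorname{div}y+o(1)(\|y\|_*+|\phi|)=o(1)(\|y\|_*+|\phi|).
$$
So $\mathcal L+s$ is not an isomorphism from $X_1$ onto its dual. Thus $-s\in\operatorname{spec}\mathcal L$. As $x_0$ is arbitrary, (ii) follows. ∎

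### 5.3 The rate of decay

A weak solution need not take values in $X$, so we truncate it. Let $\mathbb 1$ be the indicator function of $\{\varrho\le2\max\varrho_s\}$, and set
$$
\mathsf x(t)=\big(\mathbb 1(\varrho-\varrho_s)-\langle\mathbb 1(\varrho-\varrho_s)\rangle,\ \ \mathbb 1\varrho v/\varrho_s,\ \ \omega,\ \ \phi\big).
$$
By (3.1) and Lemma 3.1, $\|\mathsf x\|^2\le CH$. The first two components differ from $\varrho-\varrho_s$ and $\varrho v/\varrho_s$ by $O(H)$ in $L^1$.

**Lemma 5.3.** *Consider weak solutions as in (II), with $0<\epsilon_n^2=H_n(0)\to0$ and $\mathsf x_n(0)/\epsilon_n\rightharpoonup\mathsf x_0$ in $X$. Let $T\in\bigcap_n\mathscr T_n$. Then $\mathsf x_n(T)/\epsilon_n\rightharpoonup S(T)\mathsf x_0$. Moreover, for $0<\alpha<\alpha_*$,*
$$
\limsup\frac{H_n(T)}{\epsilon_n^2}\le C_\alpha\mathrm e^{-\alpha T}+C_\alpha\int_0^T\mathrm e^{-\alpha(T-s)}\|S(s)\mathsf x_0\|^2ds .\tag{5.4}
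$$

*Proof.* The sequence $\mathsf x_n/\epsilon_n$ is bounded in $L^\infty(0,\infty;X)$, and $v_n/\epsilon_n$ is bounded in $L^2(0,\infty;\mathbf H)$. Take weak limits. The limit of $v_n/\epsilon_n$ is the second component $v$ of the limit state, because $\|(\varrho_n-\varrho_s)v_n\|_1\le C\epsilon_n\|v_n\|_*$.

In the weak form of (2.1), each nonlinear term differs from its linearization by $O(H_n)=O(\epsilon_n^2)$ in $L^1$. For the pressure this is (3.8). The other terms are covered by Lemma 3.1 and (3.5). So the limit solves (5.2).

The equations also show that the functions
$$
\frac1{\epsilon_n}\int(\varrho_n-\varrho_s)\psi,\qquad\frac1{\epsilon_n}\int\varrho_nu_n\cdot\Psi,\qquad\frac{L_n}{\epsilon_n},\qquad\frac{\phi_n}{\epsilon_n}
$$
are equicontinuous for all smooth compactly supported $\psi,\Psi$. Their limits determine the state. By uniqueness, $\mathsf x_n(t)/\epsilon_n\rightharpoonup S(t)\mathsf x_0$ for every $t\in\bigcap_n\mathscr T_n$.

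The embeddings $L^{3/2}\subset(W^{1,2})^*$ and $L^{2\gamma/(\gamma+1)}\subset W^{-1,2}$ are compact. By dominated convergence, $(\varrho_n-\varrho_s)/\epsilon_n$ and $\varrho_nv_n/\epsilon_n$ converge strongly in $L^2(0,T)$ with values in $(W^{1,2})^*$ and $W^{-1,2}$, respectively. Pairing the second with $v_n/\epsilon_n$ shows that $\epsilon_n^{-2}\int\varrho_n|v_n|^2$ converges to $\int\varrho_s|v|^2$ against continuous functions of time. Thus, in the limit, $\epsilon_n^{-2}\mathcal W_n^2$ contributes at most $C\|S(s)\mathsf x_0\|^2$ to the integral in (5.1). This gives (5.4). ∎

Let $\alpha_{\rm opt}$ be the supremum of the numbers $\alpha$ with the following property. There are $C,\delta>0$ such that every weak solution with $H(0)+|\phi(0)|\le\delta$ and $|\phi(0)|\le\delta$ satisfies $H(t)\le C\mathrm e^{-\alpha t}H(0)$ for all $t$.

**Theorem 5.4.** *Let $(\varrho_s,\theta_s)$ be a stable equilibrium without vacuum.*

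*(i) Consider a weak solution, with data of any size, such that $H(t)\to0$ and $\theta(t)\to\theta_s$. Then either*
$$
\limsup_{t\to\infty}\frac{\log H(t)}t\le-\alpha_*,\qquad\text{or}\qquad\lim_{t\to\infty}\frac{\log H(t)}t=2\operatorname{Re}z
$$
*for some eigenvalue $z$ of $\mathcal L$.*

*(ii) We have $\alpha_{\rm opt}\ge\min\{2\sigma,\alpha_*\}\ge2c_0\sigma$, where $c_0>0$ depends only on $\mathcal C$, $\gamma$ and $\eta$. If $\mathcal C$ is of class $C^{2+\nu}$, then $\alpha_{\rm opt}\le2\sigma$.*

*Proof.* (i) Suppose that the first alternative fails. Choose $0<\alpha<\alpha'<\alpha_*$ so that $\limsup t^{-1}\log H>-\alpha$ and no eigenvalue has $-\alpha'\le2\operatorname{Re}z\le-\alpha$. Let $\Pi$ be the projection of Lemma 5.2(i) for $\alpha'$.

With $\alpha'$ in place of $\alpha$, the right side of (5.4) is at most
$$
C(1+T)\mathrm e^{-\alpha'T}+C\|\Pi\mathsf x_0\|^2,
$$
where $C$ does not depend on $T$. Put $q=\mathrm e^{-\alpha T/2}$. Fix $T$ so large that the first term is at most $q^2/16$ and that $\|S(T)\mathsf y\|\ge q\|\mathsf y\|$ on the range of $\Pi$.

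For almost every $t_0$, all the times $t_j=t_0+jT$ lie in $\mathscr T$. Let $h_j=H(t_j)^{1/2}$ and $\mathsf y_j=\Pi\mathsf x(t_j)$. Apply Lemma 5.3 to subsequences of the solutions restarted at $t_j$. Since $\Pi$ is compact, we obtain for large $j$
$$
h_{j+1}\le\tfrac q2h_j+C_1\|\mathsf y_j\|,\qquad\mathsf y_{j+1}=S(T)\mathsf y_j+o(h_j).
$$

If $\|\mathsf y_j\|/h_j\to0$, then $\limsup h_j^{1/j}\le q/2$, contrary to the choice of $\alpha$. So there is $\delta\in(0,q/(4C_1)]$ such that $\|\mathsf y_j\|\ge\delta h_j$ for infinitely many $j$. For such a $j$, large enough,
$$
\delta h_{j+1}\le\tfrac34q\|\mathsf y_j\|\le\|\mathsf y_{j+1}\| .
$$
By induction, $\delta h_j\le\|\mathsf y_j\|\le Ch_j$ for all large $j$. Consequently $\mathsf y_{j+1}=(S(T)+B_j)\mathsf y_j$ in a finite-dimensional space, with matrices $B_j\to0$.

The Perron theorem for difference equations [4, 19] states that, for a nonvanishing solution of such a system, $\|\mathsf y_j\|^{1/j}$ converges to the modulus of an eigenvalue of the limit matrix. Here that modulus is $\mathrm e^{T\operatorname{Re}z}$ for some eigenvalue $z$ of $\mathcal L$. Since $H$ is monotone, (i) follows.

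(ii) Let $0<\alpha<\alpha'<\min\{2\sigma,\alpha_*\}$. By Lemma 5.2(i), $\|S(t)\|^2\le C\mathrm e^{-\alpha't}$. So (5.4) gives the bound $C(1+T)\mathrm e^{-\alpha'T}$, which is less than $\mathrm e^{-\alpha T}$ for a large fixed $T$. By contradiction, $H(t+T)\le\mathrm e^{-\alpha T}H(t)$ whenever $H(t)$ is small enough. Iterating gives $\alpha_{\rm opt}\ge\alpha$. By Lemma 5.2(ii), we may take
$$
c_0=\min\Big\{1,\ \frac{4/3+\eta}{2\gamma\beta^2}\Big\}.
$$

For the upper bound, let $\alpha<\alpha_{\rm opt}$. Take a state $\mathsf x_0\ne0$ with bounded components, and weak solutions whose data are the equilibrium plus $\varepsilon\mathsf x_0$. Then $H(0)=\varepsilon^2(\|\mathsf x_0\|^2+o(1))$. Let $\varepsilon\to0$ along a sequence. Lemma 5.3 and $\|\mathsf x\|^2\le CH$ give
$$
\|S(t)\mathsf x_0\|^2\le C\mathrm e^{-\alpha t}\|\mathsf x_0\|^2,
$$
with $C$ independent of $\mathsf x_0$. Such states are dense in $X$. Hence $\alpha\le2\sigma$. ∎

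### 5.4 Small Mach number

**Theorem 5.5.** *Let $\mathcal C$ be of class $C^{2+\nu}$, let $\mathbf m_0\ne0$, and consider the lower equilibrium. There is $a_0$ such that*
$$
\alpha_{\rm opt}=2\sigma<\alpha_*\qquad\text{for all }a\ge a_0\text{ and all }\mu>0 .
$$
*Moreover, $\mu\alpha_{\rm opt}/\Gamma_\kappa(0)\to1$ as $\min\{a,\mu\}\to\infty$.*

*Proof.* Constants are now independent of $a$ and $\mu$. Note that $\alpha_*\ge ca/\mu$.

*Large viscosity.* Fix $\varepsilon\in(0,1)$. In Lemma 4.2(B) we have $y(0)\le1$. By contradiction, if $a,\mu$ are large, $H(s)$ is small and $\mu\le t-s\le2\mu$, then
$$
H(t)\le\mathrm e^{-(1-\varepsilon)\Gamma_\kappa(0)(t-s)/\mu}H(s).
$$
Hence $\mu\alpha_{\rm opt}\ge(1-\varepsilon)\Gamma_\kappa(0)$.

Next release the pendulum from rest, with $\varrho=\bar\varrho$ and $\theta=\pi/2$. By Theorem 4.3, the solution tends to the equilibrium and $T(\delta)\ge(1-\varepsilon)\mu\Theta_\kappa(\delta)$. Moreover $\Theta_\kappa(\delta)\sim\Gamma_\kappa(0)^{-1}\log(1/\delta)$ as $\delta\to0$. Restarting this solution at a late time, we get $\mu\alpha_{\rm opt}\le\Gamma_\kappa(0)/(1-\varepsilon)$.

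This proves the last assertion. In particular, there is $n$ such that $\alpha_{\rm opt}<\alpha_*$ for $a,\mu\ge n$. Theorem 5.4(ii) then forces $\alpha_{\rm opt}=2\sigma$.

*Bounded viscosity.* Let $\mu\le n$. It suffices to find, for large $a$, an eigenvalue $-s$ with $s\le C\mu$. Indeed, then $2\sigma\le2C\mu<ca/\mu$ for large $a$, and Theorem 5.4(ii) applies.

Let $\mathbf N=\{y\in\mathbf H:\operatorname{div}(\varrho_sy)=0\}$. For $y\perp\mathbf N$,
$$
\|y\|_*\le\|\varrho_s^{-1}\mathfrak B\operatorname{div}(\varrho_sy)\|_*\le C\|\operatorname{div}(\varrho_sy)\|_2 .
$$
Also $\mathfrak p(r,\phi)\ge c(a\|r\|_2^2+\phi^2)$ for large $a$. So for $y\perp\mathbf N$ and $s\mu\le ca$,
$$
\mathfrak p(-\operatorname{div}(\varrho_sy),\phi)-s\mu\|y\|_*^2\ge c(a\|y\|_*^2+\phi^2).
$$
For $y_0\in\mathbf N$ we may therefore minimize $\mathfrak q_s(y_0+y,\phi)$ over $y\perp\mathbf N$ and $\phi\in\mathbb R$. The minimum has the form
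$$
s^2\mathfrak k_s(y_0)-s\mu\|y_0\|_*^2,
$$
where the quadratic form $\mathfrak k_s$ depends continuously on $s>0$.

Since $I>0$, we have $\mathfrak k(y_0+y,\phi)\ge c\|y_0+y\|_2^2$. It follows that $\mathfrak k_s(y_0)\simeq\|y_0\|_2^2$ when $s^2\le a$. Thus
$$
k(s)=\max_{0\ne y_0\in\mathbf N}\frac{\mathfrak k_s(y_0)}{\|y_0\|_*^2}
$$
is attained, is continuous in $s$, and lies in a fixed interval $[c_1,C]$ with $c_1>0$.

For large $a$, all of this holds on $0<s\le\mu/c_1$. Hence $s\,k(s)=\mu$ for some $s$ in that interval. A maximizer $y_0$, together with the corresponding minimizer $(y,\phi)$, gives a nonzero critical point of (5.3). So $-s$ is an eigenvalue. ∎

**Remark 5.6.** The improvement with compressibility cannot continue for all $a$. For a spherical cavity, $\Phi(\theta)=\text{const}-d_0\cos\theta$. If $\mathbf m_0\ne0$, the lower equilibrium is stable and free of vacuum for all $a$ above a critical value $a_c>0$. As $a\downarrow a_c$, $\min p_s\to0$. By Lemma 5.2(ii) and Theorem 5.4(ii), $\alpha_{\rm opt}\to0$ for every fixed $\mu$. In view of (4.12), if $\ell\ne0$ and $\mu$ is large, an intermediate compressibility damps better than either extreme.

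**Remark 5.7.** Lemma 3.2 and Sections 5.1–5.3 also apply to a container at rest. One drops $\omega$ and $\phi$, and replaces $\mathbf g_s\cdot x$ by a potential in $C^2(\overline{\mathcal C})$ whose steady density is positive. Theorem 5.4 then identifies the decay exponents of the solutions studied in [13, 18, 20], up to the threshold $\alpha_*$.
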